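\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newcommand{\nball}{\mathbb{B}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\rn}{\mathrm{n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Projections onto the holomorphic discrete series]{$L^p$ projections and atomic decompositions\\ for the holomorphic discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $p$ for which the projection onto the full isotypic component of a scalar holomorphic discrete series of $\mathrm{SU}(n,1)$ is bounded on $L^p$. For integrable representations the answer is $4/3<p<4$ in every dimension. On an arbitrary simple Hermitian Lie group the corresponding projections are bounded for $3/2<p<3$, and no larger open interval works for all such groups. In these ranges the isotypic component is a coorbit space and has an atomic decomposition.
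\end{abstract}

\maketitle

\section{Introduction}

\noindent
Coorbit theory \cite{FG} builds Banach spaces out of a square-integrable representation $\pi$ of a group $G$. One fixes a unit vector $\psi$ and realizes $\pi$ inside $L^2(G)$ by the coefficients $\ip{v}{\pi(\cdot)\psi}$. The projection $P_\psi$ onto this copy of $\pi$ is a convolution operator. If it is bounded on $L^p(G)$, its range is a model of the coorbit space, and discretizing it produces atomic decompositions. Christensen, Gr\"ochenig and \'Olafsson \cite{CGO} proposed to develop this theory for the discrete series of semisimple groups, and did so for $\mathrm{SU}(n,1)$, where the coorbits are Bergman spaces on the unit ball $\nball$. Projective representations and general bounded symmetric domains followed in \cite{CDO,CO}.

One analyzing vector sees just one of the infinitely many copies of $\pi$ in $L^2(G)$. The canonical object, which appears in the Plancherel formula, is the sum of all copies. Its projection is
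\[
Pf(x)=\sum_iP_{\psi_i}f(x)=d_\pi\tr\big(\pi(f)\pi(x)^{-1}\big),
\]
where $(\psi_i)$ is any orthonormal basis and $d_\pi$ is the formal degree. We ask for which $p$ this part of the Plancherel decomposition survives in $L^p(G)$. The Kunze--Stein phenomenon \cite{Cow} controls the individual terms but not their sum, because the kernel of $P$ is a class function and lies in no $L^q(G)$ with $q<\infty$. Earlier $L^p$ estimates for the discrete spectrum, such as \cite{RW,RR}, fix the $K$-types.

Here are the results. Let $D=G/K$ be an irreducible bounded symmetric domain of genus $\kappa+1$. For real $\sigma>\kappa$ let $\pi_\sigma$ be the scalar holomorphic discrete series and $P_\sigma$ its isotypic projection. Put $p_\sigma=2\kappa/\sigma$, so that $\pi_\sigma$ is integrable exactly when $p_\sigma<1$. For the ball, $\kappa=n$. Throughout, $1<p<\infty$ and $p'=p/(p-1)$.

\begin{theorem}\label{A}
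Let $D=\nball$ and $\sigma>n$. Then $P_\sigma$ is bounded on $L^p(G)$ if and only if
\[
\min(p,p')>\max(4/3,\,2n/\sigma).
\]
\end{theorem}

The range $4/3<p<4$ does not extend to all other domains.

\begin{theorem}\label{B}
For every $D$, the projection $P_\sigma$ is bounded on $L^p(G)$ if $\min(p,p')>\max(3/2,p_\sigma)$, and unbounded if $\min(p,p')\le p_\sigma$. The number $3/2$ cannot be lowered: for $G$ locally isomorphic to $\mathrm{SO}(n,2)$ with $n\ge4$ even, every $P_\sigma$ is unbounded for $p>3+2/(n-1)$.
\end{theorem}

In particular, the exact range is obtained in every rank when $\sigma\le4\kappa/3$. The third result is made precise in Theorems \ref{coorbit} and \ref{atoms}.

\begin{theorem}\label{C}
In the ranges of boundedness above, $P_\sigma L^p(G)$ is a coorbit space for a solvable subgroup of $G\times G$. Its elements have unconditionally convergent expansions
$u(x)=\sum_ic_i\,\varphi(g_i^{-1}xg_i')$
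in two-sided translates of one matrix coefficient $\varphi$, and $\|u\|_p$ is equivalent to a square function norm of $(c_i)$.
\end{theorem}

The proofs have two parts. The first consists of orthogonality relations in $L^3$ and $L^4$, with an arbitrarily small loss. On the disc, the $L^4$ relation follows from the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ}, in the form proved in \cite{GLMX}. We pass to the ball by an exact identity that expresses $L^4$ norms through restrictions to pairs of complex geodesics. It plays the role of Fefferman's biorthogonality argument \cite{Fef}. Like the Wehrl inequalities in \cite{HZ}, it starts from the decomposition of a tensor product.

The second part removes the loss and combines infinitely many scales. It is in the tradition of the multiparameter theory of Carbery and Seeger \cite{CS} and of Ricci and Stein \cite{RS}. It uses the idea behind Rosenthal's inequality together with a mixed norm principle of Herz and Rivi\`ere \cite{HR}.

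Section 2 contains the background and the choice of $\varphi$. The orthogonality relations are proved in Section 3, and the three theorems in Section 4.

\section{Bergman spaces and the discrete series}

\noindent
We refer to \cite{FK,Hel} for the standard facts in this section. The constants $C$ and $\delta>0$ may change from line to line.

\subsection{Bergman spaces and representations}
Let $D\subset\mathbb C^n$ be in its circled realization, with rank $r$ and Jordan determinant $h(z,w)$. For the ball, $h(z,w)=1-\ip zw$. The weighted Bergman space $\cH$ with reproducing kernel $\bk_w=h(\cdot,w)^{-\sigma}$ carries the irreducible unitary representation $\pi=\pi_\sigma$ of the universal cover $G$ of the connected automorphism group of $D$. The center $Z$ acts by a character $\chi$.

Integrals over $G$ and over subgroups containing $Z$ are taken modulo $Z$, and functions in $L^p(G)$ satisfy $f(xz)=\chi(z)^{-1}f(x)$ for $z\in Z$. If $\pi$ descends to a group with finite center, then $L^p(G)$ is a direct summand of the ordinary $L^p$ space of that group, and the results apply there.

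We have
\[
|\ip{v}{\pi(x)1}|=\Phi_\sigma(x)|v(x0)|,\qquad \Phi_s(x)=h(x0,x0)^{s/2}.
\]
The function $\Phi_s$ is $K$-biinvariant, and two-sided translations by elements of a compact set change it by a bounded factor. Moreover, $\Phi_\sigma\in L^q$ if and only if $q>p_\sigma$.

For a Hilbert--Schmidt operator $T$ on $\cH$ put
\[
u_T(x)=\tr(T\pi(x)^{-1}),\qquad b_T(z,w)=\ip{T\bk_w}{\bk_z},\qquad \widetilde T(g,g')=|\ip{T\pi(g')1}{\pi(g)1}|.
\]
Here $u_T$ is defined by continuity from Schur's relation $\|u_T\|_2^2=d_\pi^{-1}\|T\|_{\rm HS}^2$. The operator $P=P_\sigma$ is the orthogonal projection onto the space of all $u_T$. We write $v\otimes\bar\psi$ for the operator $\ip{\cdot}{\psi}v$.

\subsection{Solvable groups and integral formulas}
Fix a Jordan frame $e_1,\dots,e_r$ and let $e=\sum e_i$. Choose the Iwasawa decomposition $G=NAK$ with $A=\{a_t:t\in\mathbb R^r\}$, $a_t0=\sum\tanh(t_i)e_i$, and positive chamber $t_1>\dots>t_r>0$. The root system is of type $C_r$ or $BC_r$, and $\rho(t)=\sum\rho_it_i$ with $\kappa=\rho_1>\dots>\rho_r>0$. The group $N$ fixes $e$, the opposite group $\bar N$ fixes $-e$, and
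\begin{equation}\label{poisson}
h(z,z)=e^{2\sum t_i}\,|h(z,e)|^2\qquad\text{for }z\in Na_t0.
\end{equation}
Let $L=MA$ be the centralizer of $A$. For $l=ma_t$ write $l^\mu=e^{\mu(t)}$ and $|l|=|t|$.

The groups
\[
\cN=\bar N\times N\ \subset\ \cG=\bar NA\times NA
\]
act on $G$ by $(g,g')\cdot x=gxg'^{-1}$ and on functions by $\gamma f(x)=f(\gamma^{-1}\cdot x)$. On the functions $u_T$ this is the action $T\mapsto\pi(g)T\pi(g')^{-1}$. Almost every $x\in G$ is uniquely of the form $\nu\cdot l$ with $\nu\in\cN$ and $l\in L$. Every $\gamma\in\cG$ is $\nu a$ with $a=(a_1,a_2)\in A\times A$. Up to constants, the left Haar measures are
\[
dx=l^{2\rho}\,d\nu\,dl,\qquad d\gamma=(a_1/a_2)^{2\rho}\,d\nu\,da.
\]

The Lie algebra of $\cN$ is generated by $2r$ simple root spaces $\mathfrak n_1,\dots,\mathfrak n_{2r}$. For $j\in\mathbb R^{2r}$ let $\delta_j$ be the automorphism acting by $2^{j_i}$ on $\mathfrak n_i$. Let $|\nu|$ be a Carnot--Carath\'eodory norm, homogeneous under $\delta_{(t,\dots,t)}$, and let $B_R=\{|\nu|\le R\}$.

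\begin{lemma}\label{HC}
Suppose $\max|\mu_i|<s-\kappa$. Then $\int_N\Phi_s(\rn a)\,d\rn\lesssim a^{\rho+\mu}e^{-\delta|a|}$. If $\mu$ is also strictly dominant, then $\int_\cN\Phi_s(\nu\cdot l)\,d\nu\lesssim l^{-\rho-\mu}e^{-\delta|l|}$.
\end{lemma}

\begin{proof}
The conditions on $\mu$ are open, so it suffices to prove the bounds with $\delta=0$. The integral $\iint\Phi_s(\rn a)a^{-\rho-\mu}d\rn\,da$ is the integral over $G$ of $\Phi_s$ times a spherical function. On the positive chamber this spherical function is $O(e^{(\max|\mu_i|+\epsilon)\sum t_i-\rho(t)})$, the Cartan density is $O(e^{2\rho(t)})$, and $\Phi_s(a_t)\asymp e^{-s\sum t_i}$. So the integral is finite. The inner integral changes by a bounded factor when $a$ varies in a unit ball, and the first bound follows.

By the Cartan involution, $\int_{\bar N}\Phi_s(\bar\rn a)\,d\bar\rn\lesssim a^{-\rho-\mu}$. Writing $\rn\in\bar Na(\rn)K$, we bound the integral over $\cN$ by $Cl^{-\rho-\mu}\int_Na(\rn)^{-\rho-\mu}d\rn$. The last integral defines Harish-Chandra's $\mathbf c$-function and converges for strictly dominant $\mu$.
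\end{proof}

\begin{lemma}\label{unique}
Let $Q,Q'$ be nonzero positive Hermitian forms on the span of the operators $\bk_z\otimes\bar\bk_w$, with Gram kernels sesqui-holomorphic in $(\bar z,w)$. If $\cG$ multiplies both forms by the same character, then they are proportional.
\end{lemma}

\begin{proof}
The group $\cG$ permutes the lines through these operators transitively. Hence the Gram kernels are proportional on the diagonal, and therefore everywhere.
\end{proof}

\subsection{The analyzing vector}
Define
\[
\psi_\pm=h(\cdot,\pm e)^\kappa,\qquad T_0=\psi_-\otimes\bar\psi_+,\qquad\varphi=u_{T_0},\qquad\varphi_l(\nu)=\varphi(\nu\cdot l).
\]
Like all polynomials, $\psi_\pm$ are integrals of the $\bk_w$ against compactly supported measures. Hence $|\varphi|\lesssim\Phi_\sigma$. The zeros of $\psi_\pm$ at $\pm e$ will allow us to treat small $\sigma$.

Let $X_1,\dots,X_r$ span the root spaces of $N$ for the long roots $2t_i$. These vectors commute, and we regard them as vectors in the second factor of $\cN$. Put $\omega(g,g')=(\Phi_1(g)\Phi_1(g'))^{-1}$.

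\begin{lemma}\label{wavelet}
The following statements hold, and they remain true uniformly if $T_0$ and $\varphi$ are translated by elements of a compact subset of $\cG$.
\begin{enumerate}
\item If $p_\sigma<q<2$, then $\int_\cN|\varphi_l(\nu)|(1+|\nu|)^\delta d\nu\lesssim l^{-2\rho/q}e^{-\delta|l|}$.
\item Each left-invariant derivative of $\varphi_l$ is $O((1+|\nu|)^C)$, uniformly in $l$.
\item $\int_{\mathbb R}\varphi_l(\nu\exp tX_i)\,dt=0$ for almost every $\nu$.
\item $\int_\cN(\widetilde T_0\,\omega^\delta)(\nu a)\,d\nu\lesssim(a_2/a_1)^{\rho/2}e^{-\delta|a|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Order a basis of the Lie algebra of $G$ by $A$-weights. Then $x=\bar\rn l\rn^{-1}$ gives the block triangular factorization of $\Ad x$, and Gaussian elimination shows that
\[
1+|\nu|\lesssim(\|\Ad x\|\,\|\Ad l^{-1}\|)^C\lesssim\Phi_1(x)^{-C}e^{C|l|}.
\]
Apply Lemma \ref{HC} with $\mu=(2/q-1)\rho$ and $s$ slightly less than $\sigma$.

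(2) These derivatives are combinations of two-sided derivatives of $\varphi$, with coefficients polynomial in $\Ad\nu$. The derivatives of $\varphi$ are bounded because $\psi_\pm$ are smooth vectors.

(3) On the copy of $\mathfrak{sl}_2$ belonging to a long root, $\pi$ is a sum of holomorphic discrete series. So the spectrum of $i\,d\pi(X_i)$ lies on one side of $0$. By (1), the integrand is in $L^1(\mathbb R)$ for almost every $\nu$. Its Fourier transform is then continuous and vanishes on an open half-line ending at $0$.

(4) By \eqref{poisson}, $\Phi_s(g)|\psi_+(g0)|=\Phi_{s+\kappa}(g)e^{-\kappa\sum t_i}$ for $g\in Na_t$. Take $s=\sigma-\delta>\kappa$ and apply Lemma \ref{HC} to $\Phi_{s+\kappa}$ with $\mu_i=\kappa-\rho_i/2$. The factor belonging to $\psi_-$ is symmetric.

The proofs of (1)--(3) are uniform under the stated translations, and (4) is preserved by a change of variables.
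\end{proof}

The wavelet transform and its adjoint are
\[
Wf(\gamma)=\ip f{\gamma\varphi},\qquad W^*c=\int_\cG c(\gamma)\,\gamma\varphi\,d\gamma.
\]
The definition of the Bergman norm shows that $\|\widetilde T\|_{L^2(\cG)}$ is a constant multiple of $\|T\|_{\rm HS}$. Since $T_0$ is a compactly supported superposition of translates of $1\otimes\bar1$, the operator $W$ is bounded from $L^2(G)$ to $L^2(\cG)$. By Lemma \ref{unique} we can normalize $d\gamma$ so that
\begin{equation}\label{repro}
P=W^*W.
\end{equation}

\section{Orthogonality relations in $L^3$ and $L^4$}

\noindent
We first study the part of $W^*$ that belongs to a single scale. For compactly supported $F$ on $\cN$ let
\[
T_F=\int_\cN F(\bar\rn,\rn)\,\pi(\bar\rn)T_0\pi(\rn)^{-1}d\bar\rn\,d\rn,\qquad UF=u_{T_F}.
\]
Then
\begin{equation}\label{U}
UF(\nu\cdot l)=F*\varphi_l(\nu),\qquad\widetilde T_F(\nu a)\le\big(|F|*\widetilde T_0(\cdot\,a)\big)(\nu).
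\end{equation}

\subsection{Bounded symmetric domains}

\begin{proposition}\label{L3}
If $\theta>1$ is close to $1$ and $2\le p\le\infty$, then $F\mapsto l^{\theta\rho}F*\varphi_l$ is bounded from $L^p(\cN)$ to $L^p(\cN\times L,\,l^{-\theta\rho}d\nu\,dl)$.
\end{proposition}

\begin{proof}
The case $p=\infty$ follows from Lemma \ref{wavelet}(1), so it suffices to treat $p=2$. Consider
\[
Q(T)=\iint|u_T(\nu\cdot l)|^2l^{\theta\rho}d\nu\,dl,\qquad Q'(T)=\iint\widetilde T(\nu a)^2(a_1/a_2)^{\theta\rho}d\nu\,da.
\]
Both are finite at $1\otimes\bar1$ by Lemma \ref{HC}, and $\cG$ multiplies both by the character $(a_1/a_2)^{(\theta-2)\rho}$. By Lemma \ref{unique} they are proportional on compactly supported superpositions of the $\bk_z\otimes\bar\bk_w$, and in particular at $T_F$. Young's inequality, \eqref{U} and Lemma \ref{wavelet}(4) give
\[
Q'(T_F)\lesssim\|F\|_2^2\int(a_1/a_2)^{(\theta-1)\rho}e^{-2\delta|a|}da\lesssim\|F\|_2^2.\qedhere
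\]
\end{proof}

For $p=3$ this bounds $\iint|UF|^3l^{2\theta\rho}d\nu\,dl$, and the weight tends to the Haar density as $\theta\to1$. This is the origin of the exponent $3$. On the ball we can reach the exponent $4$.

\begin{theorem}\label{L4}
Let $D=\nball$. For every small $\epsilon>0$,
\[
\|u_T\|_4^4\lesssim_\epsilon\|T\|_{(\epsilon)}^4:=\int_{\nball}\int_{\nball}|b_T(z,w)|^4\big((1-|z|^2)(1-|w|^2)\big)^{2\sigma-n-1-\epsilon}dz\,dw.
\]
\end{theorem}

\subsection{The unit disc}
We use the following local smoothing estimate. If $\widehat F$ is supported in $[1/2,2]^2$ and $R\ge1$, then
\begin{equation}\label{LS}
\int_R^{2R}\big\|\big(e^{\pm2it\sqrt{\xi\eta}}\widehat F(\xi,\eta)\big)^\vee\big\|_{L^4(\mathbb R^2)}^4dt\lesssim_\epsilon R^{1+\epsilon}\|F\|_4^4.
\end{equation}
The Hessian of $\sqrt{\xi\eta}$ has rank one, so this is the case $p=4$ of the main theorem of \cite{GLMX}, rescaled and summed over squares of side $R$.

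\begin{proof}[Proof of Theorem \ref{L4} for $n=1$]
Pass to the upper half-plane and write $f(z)=c\int_0^\infty\hat f(\xi)\xi^{\sigma/2}e^{iz\xi}d\xi/\xi$. This identifies $\cH$ with $L^2(d\xi/\xi)$. Let $\mathcal J(s)=\sqrt s\,J_{\sigma-1}(2\sqrt s)$. The formula
\[
\int_0^\infty\mathcal J(\xi\eta)\xi^{\sigma/2}e^{-y\xi}\frac{d\xi}\xi=\eta^{\sigma/2}y^{-\sigma}e^{-\eta/y}
\]
shows that $z\mapsto-1/z$ acts by the kernel $\mathcal J(\xi\eta)$, up to a phase. Write $x(z)=v-\lambda/(z-v')$, so that $dx=dv\,dv'd\lambda/\lambda^2$. Let $T(\xi,\eta)$ be the kernel of $T$, and put
\[
F[m](v,v')=\iint m(\xi,\eta)T(\xi,\eta)e^{i(v\xi-v'\eta)}\frac{d\xi\,d\eta}{\xi\eta}.
\]
If the kernel has compact support, then $|u_T(x)|=|F[\mathcal J(\lambda\xi\eta)](v,v')|$. For any $T$, the value of $\widetilde T$ at $(v+iy,v'+iy')$ is a constant times $|F[(y\xi y'\eta)^{\sigma/2}e^{-y\xi-y'\eta}](v,v')|$.

Decompose $T=\sum_{j,k\in\Z}T_{jk}$ by smooth cutoffs $\beta_{jk}$ to $\xi\asymp2^j$, $\eta\asymp2^k$. For $y\asymp2^{-j}$ and $y'\asymp2^{-k}$, the quotient of $\beta_{jk}$ by the last symbol is a uniformly bounded $L^4$ multiplier. If $\zeta$ is the point of the disc corresponding to $v+iy$, then $(1-|\zeta|^2)^{-1}\ge\max(y,1/y)/4$. Integrating over these $y,y'$ against $dy\,dy'/(yy')^2$, we obtain
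\[
2^{j+k}\|F[\beta_{jk}]\|_4^4\lesssim2^{-\epsilon(|j|+|k|)}\|T\|_{(\epsilon)}^4.
\]

On $[1/2,2]^2$ the multiplier $\mathcal J(s\xi\eta)$ has norm $O(s^{\sigma/2})$ for $s\le1$. For $s=t^2\ge1$ it equals $t^{1/2}\sum_\pm e^{\pm2it\sqrt{\xi\eta}}m_t^\pm$, where the $m_t^\pm$ are smooth uniformly in $t$. So \eqref{LS} gives, for $\widehat F$ supported in that square,
\[
\int_0^S\big\|(\mathcal J(s\xi\eta)\widehat F)^\vee\big\|_4^4\frac{ds}{s^2}\lesssim(1+S)^{\epsilon/2}\|F\|_4^4.
\]
Rescaling with $s=2^{j+k}\lambda$, we find $\int_{\lambda\le16}|u_{T_{jk}}|^4dx\lesssim2^{-\epsilon(|j|+|k|)/2}\|T\|_{(\epsilon)}^4$. Summation bounds the norm of $u_T$ on $\{\lambda\le16\}$.

In $\mathrm{SL}(2,\mathbb R)$ this set consists of the matrices whose lower left entry has modulus at least $1/4$. It contains a fixed proportion of every double coset $KxK$. Since $\|T\|_{(\epsilon)}$ is $K\times K$-invariant, averaging over $K\times K$ finishes the proof.
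\end{proof}

\subsection{The unit ball}
We recall from \cite{JV,PZ} that $\Pi=\pi\otimes\pi$ is a direct sum of inequivalent holomorphic discrete series $\cH_m$, $m\ge0$. The lowest $K$-type of $\cH_m$ consists of the functions $f(z-z')$, with $f$ a homogeneous polynomial of degree $m$. By Harish-Chandra's formula, the formal degree of $\cH_m$ is
\[
d_m^{(n)}=c_n\binom{m+n-1}{m}(2\sigma+2m-1)\prod_{i=2}^n(2\sigma+m-i)\asymp(1+m)^{2n-1}.
\]
Let $E_m$ be the projection onto $\cH_m$, and let $f_m\in\cH_m$ be the unit vector proportional to $(z_1-z_1')^m$. If $T$ has finite rank, then $u_T(x)^2=\tr(T^{\otimes2}\Pi(x)^{-1})$. Schur's relations give
\begin{equation}\label{qm}
\|u_T\|_4^4=\sum_mq_m^{(n)}(T),\qquad q_m^{(n)}(T)=\frac{\|E_mT^{\otimes2}E_m\|_{\rm HS}^2}{d_m^{(n)}}=d_m^{(n)}\iint|\ip{T^{\otimes2}\Pi(g')f_m}{\Pi(g)f_m}|^2dg\,dg'.
\end{equation}

A complex geodesic is a disc
\[
\Sigma=\{c+\sqrt\varrho\,\zeta v:|\zeta|<1\},\qquad|v|=1,\quad c\perp v,\quad\varrho=1-|c|^2.
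\]
Put $d\Sigma=\varrho^{-n-1}dc\,dv$, where $dv$ is the uniform measure on the sphere and $dc$ is Lebesgue measure on $v^\perp$. For two such discs, let $T_{\Sigma\Sigma'}$ be the operator on the Bergman space of the unit disc, with the same $\sigma$, whose kernel is
\begin{equation}\label{slice}
(\varrho\varrho')^{\sigma/2}\,b_T\big(c+\sqrt\varrho\,\zeta v,\ c'+\sqrt{\varrho'}\,\zeta'v'\big).
\end{equation}

\begin{lemma}\label{slicing}
There is a constant $c$, independent of $m$ and $T$, such that
\[
q_m^{(n)}(T)=c\,\frac{d_m^{(n)}}{d_m^{(1)}}\iint q_m^{(1)}(T_{\Sigma\Sigma'})\,d\Sigma\,d\Sigma'.
\]
\end{lemma}

\begin{proof}
The vector $f_m$ is an eigenvector of $\mathrm U(1)\times\mathrm U(n-1)$. So the integrand in \eqref{qm} depends on $g$ only through $z=g0$ and the direction $[v]$ at $z$ of the image of the first coordinate disc. Write $z=c+\sqrt\varrho\,\zeta v$. The invariant metric at $z$ has determinant $(1-|z|^2)^{-n-1}$ and gives $v$ the squared length $\varrho(1-|z|^2)^{-2}$. Its Fubini--Study measure on directions is therefore $(1-|z|^2)^{n-1}\varrho^{-n}dv$. Hence $dg$ projects to a multiple of
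\[
(1-|z|^2)^{-2}\varrho^{-n}dz\,dv=(1-|\zeta|^2)^{-2}d\zeta\,d\Sigma.
\]

We may thus integrate over $g=g_\Sigma s$, where $s\in\mathrm{SU}(1,1)$ and $g_\Sigma(\zeta,0,\dots,0)=c+\sqrt\varrho\,\zeta v$. The Bergman space of the disc embeds into $\cH$ as the functions of $z_1$. This embedding is isometric and $\mathrm{SU}(1,1)$-equivariant, its adjoint is restriction, and it identifies the vectors $f_m$ for the disc and for the ball. On the first coordinate disc, the multiplier of $\pi(g_\Sigma)^{-1}$ is holomorphic with constant modulus $\varrho^{\sigma/2}$, so it is constant. The compression of $\pi(g_\Sigma)^{-1}T\pi(g_{\Sigma'})$ is therefore $T_{\Sigma\Sigma'}$ up to a phase. Now apply \eqref{qm} with $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L4} for $n\ge2$]
Let $b_T$ be a polynomial and let $R,R'\ge1$. Put $\varrho_1=\varrho+1/R$ and $s^2=\varrho/\varrho_1$, and define $\varrho_1'$ and $s'$ likewise with $R'$. Let $S_{\Sigma\Sigma'}$ have the kernel \eqref{slice} with $\varrho_1,\varrho_1'$ under the square roots. Then $T_{\Sigma\Sigma'}=s^{\deg}S_{\Sigma\Sigma'}s'^{\deg}$, where $\deg$ is the degree operator.

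The projection $E_m$ commutes with the total degree, which is at least $m$ on $\cH_m$. Therefore
\[
q_m^{(1)}(T_{\Sigma\Sigma'})\le(ss')^{2m}q_m^{(1)}(S_{\Sigma\Sigma'}).
\]
Also $(1+m)^{n-1}s^{2m}\lesssim(1-s^2)^{1-n}=(R\varrho_1)^{n-1}$. By Lemma \ref{slicing} and the case $n=1$,
\[
\|u_T\|_4^4\lesssim\iint(R\varrho_1R'\varrho_1')^{n-1}\|S_{\Sigma\Sigma'}\|_{(\epsilon)}^4\,d\Sigma\,d\Sigma'.
\]

In each variable substitute $z=c+\sqrt{\varrho_1}\,\zeta v$, and put $\tau=1+1/R-|z|^2=\varrho_1(1-|\zeta|^2)$. Since $2\sigma>n+1$ and $\varrho\le\varrho_1$, the measure against which $|b_T|^4$ is integrated satisfies
\[
(R\varrho_1)^{n-1}\varrho^{2\sigma-n-1}(1-|\zeta|^2)^{2\sigma-2-\epsilon}d\zeta\,dc\,dv\le R^{n-1}\tau^{2\sigma-2-\epsilon}\varrho_1^{\epsilon-1}dz\,dv.
\]
Here $\varrho_1=\tau+|\ip zv|^2\ge|\ip{z/|z|}v|^2$, so $\int\varrho_1^{\epsilon-1}dv\lesssim_\epsilon1$. Thus
\begin{equation}\label{sliced}
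\|u_T\|_4^4\lesssim(RR')^{n-1}\iint_{\tau,\tau'>0}|b_T(z,w)|^4(\tau\tau')^{2\sigma-2-\epsilon}dz\,dw.
\end{equation}

For general $T$ write $T=\sum T_{RR'}$ over dyadic $R,R'\ge1$, using smooth cutoffs to degrees in $[R/2,2R]$ in $z$ and in $[R'/2,2R']$ in $\bar w$. Degree $0$ is included in the first block. Let $I_{RR'}$ be the integral of $|b_{T_{RR'}}|^4$ over the product of the unit spheres. If $1-t\asymp1/R$, the cutoff divided by $t^{\deg}$ is convolution on the circle with a kernel of bounded $L^1$ norm. Integrating over such radii $t$ in both variables gives
\[
(RR')^{n-2\sigma+2\epsilon}I_{RR'}\lesssim\|T\|_{(2\epsilon)}^4.
\]
By subharmonicity on complex lines, the mean of $|b_{T_{RR'}}|^4$ over spheres of radii $t\le1+1/R$ and $t'\le1+1/R'$ is at most $Ct^{4\lfloor R/2\rfloor}t'^{4\lfloor R'/2\rfloor}I_{RR'}$. So \eqref{sliced} yields
\[
\|u_{T_{RR'}}\|_4^4\lesssim(RR')^{n-2\sigma+\epsilon}I_{RR'}\lesssim(RR')^{-\epsilon}\|T\|_{(2\epsilon)}^4.
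\]
Take fourth roots and sum over $R,R'$.
\end{proof}

\begin{corollary}\label{local}
If $D=\nball$, $R\ge1$, and $F$ is supported in a left translate of $B_R$, then $\|UF\|_{L^4(G)}\lesssim_\epsilon R^\epsilon\|F\|_4$.
\end{corollary}

\begin{proof}
We may assume that $F$ is supported in $B_R$. Up to a constant, $\|T\|_{(\epsilon)}^4=\int_\cG\widetilde T^4\omega^{2\epsilon}d\gamma$. Moreover $\omega(\nu\gamma)\lesssim R^C\omega(\gamma)$ for $\nu\in B_R$. By \eqref{U}, Young's inequality and Lemma \ref{wavelet}(4), $\|T_F\|_{(\epsilon)}\lesssim R^{C\epsilon}\|F\|_4$.
\end{proof}

\section{Projections, coorbits and atomic decompositions}

\subsection{Dilates of a convolution operator}
Let $\Lambda$ be a $\sigma$-finite measure space and let $VF(\nu,l)=F*k_l(\nu)$ for $l\in\Lambda$. For $j\in\Z^{2r}$ let $V_jF=(V(F\circ\delta_j))\circ\delta_j^{-1}$. We denote by $[V]_p$ the best constant in
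\[
\Big\|\Big(\sum_j|V_jF_j|^2\Big)^{1/2}\Big\|_{L^p(\cN\times\Lambda)}\le[V]_p\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_{L^p(\cN)}.
\]
Clearly $[V]_2=\|V\|_{2\to2}$. In $L^4$, the passage from one scale to all scales costs only a logarithm.

\begin{proposition}\label{dilates}
There is an integer $M$, depending only on $\cN$, with the following property. If $R\ge2$, each $k_l$ is supported in $B_R$, $\|V\|_{4\to4}\le C_0$ and $\int\|k_l\|_{C^M}^4dl\le(RC_0)^4$, then $[V]_4\lesssim(\log R)^{r/2}C_0$.
\end{proposition}

We need two lemmas. The first is the principle of \cite{HR}.

\begin{lemma}\label{mixed}
Let $\cZ$ be a closed connected dilation-invariant subgroup of $\cN$, and let $H$ be a Hilbert space. Suppose that $V:L^4(\cZ\times\Lambda';H)\to L^4(\cZ\times\Lambda;H)$ is bounded and commutes with left translations. Then, for $F$ compactly supported in the first variable,
\[
\|VF\|_{L^4(\Lambda;L^2(\cZ;H))}\lesssim\|V\|\,\|F\|_{L^4(\Lambda';L^2(\cZ;H))}.
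\]
\end{lemma}

\begin{proof}
By Gaussian randomization, the tensor product of $V$ with the identity of a Hilbert space has norm $\lesssim\|V\|$. Apply this to the family of translates $F(z\,\cdot)$, $z\in\cZ\cap B_t$. If $F$ is supported in $B_s$, then $\int_{\cZ\cap B_t}|F(zy)|^2dz\le1_{B_{t+s}}(y)\int_\cZ|F|^2$. The same integral for $VF$ is at least $1_{B_{t-s}}(y)\int_{\cZ\cap B_s}|VF|^2$. Divide the resulting inequality by the volume of $\cZ\cap B_t$, let $t\to\infty$, and then let $s\to\infty$.
\end{proof}

The second is a quantitative form of the Mautner phenomenon. Let $\mathfrak z_i$ be the ideal generated by $\mathfrak n_i$. In a unitary representation of $\cN$, let $\|f\|_M$ be the Sobolev norm of order $M$.

\begin{lemma}\label{mautner}
For $Y\in\mathfrak z_i$ there are $M$, $C$ and $\theta>0$ such that $|\ip{Yf}g|\le C\epsilon^\theta\|f\|_M$ whenever $\epsilon\le1$, $\|g\|\le1$, and $\|Xg\|\le\epsilon$ for all $X$ in a fixed basis of $\mathfrak n_i$.
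\end{lemma}

\begin{proof}
The vectors for which such an estimate holds form a subspace containing $\mathfrak n_i$. It suffices to show that if this subspace contains a root vector $X$, then it contains $Y_1=[X,Y]$ for every root vector $Y$.

Put $A_t=t^{-1}\int_0^te^{sX}ds$ for $t\ge2$. The Sobolev norms of $e^{sX}f$ grow polynomially in $s$, so the estimate for $X$ gives
\[
|\ip{Y_1f-A_tY_1f}g|\lesssim t^C\epsilon^\theta\|f\|_{M+1}.
\]
We show that $\|A_tY_1f\|\lesssim t^{-1/4}\|f\|_2$. Taking for $t$ a small negative power of $\epsilon$ then completes the proof.

Let $Y_2=[X,Y_1]$. If $Y_2=0$, then $se^{sX}Y_1=e^{sX}Y-Ye^{sX}$. Hence $|\ip{e^{sX}Y_1f}{Y_1f}|\lesssim(1+|s|)^{-1}\|f\|_2^2$, which suffices.

If $Y_2\neq0$, the roots of $(X,Y)$ are, up to a common sign, $(t_k,\,t_j-t_k)$ or $(t_j-t_k,\,2t_k)$. In both cases $[X,Y_2]=[Y,Y_1]=0$, and the Jacobi identity shows that $Y,Y_1,Y_2$ commute. Let $i\xi_0,i\xi_1,i\xi_2$ be their joint spectral variables, and let $E$ be the spectral projection for $|\xi_0|\le\lambda$, $|\xi_1|\ge1/\lambda$. Then $\|(1-E)Y_1f\|\lesssim\lambda^{-1}\|f\|_2$.

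The conjugate $E_s=e^{sX}Ee^{-sX}$ is the spectral projection for $|q(s)|\le\lambda$, $|q'(s)|\ge1/\lambda$, where $q(s)=\xi_0+s\xi_1+s^2\xi_2/2$. Thus $\int_{\mathbb R}E_s\,ds\le4\lambda^2$. Since $e^{sX}E=E_se^{sX}$, the Cauchy--Schwarz inequality gives $\|A_tE\|\le2\lambda t^{-1/2}$. Take $\lambda=t^{1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dilates}]
Assume $C_0=1$. For $I\subset\{1,\dots,2r\}$ let $C_I$ be the best constant when $j$ is restricted to $\Z^I$. Then $C_\emptyset\le1$, and it suffices to prove
\begin{equation}\label{rec}
C_I^2\lesssim(\log R)^r+\max_{i\in I}C_{I\setminus\{i\}}^2.
\end{equation}
Take a finite family $(F_j)_{j\in\Z^I}$ of compactly supported functions. Put $w_j=|V_jF_j|^2$, $\mathcal A=\|\sum w_j\|_{L^2}$ and $\mathcal B=\|\sum|F_j|^2\|_{L^2}$. Then $\sum\|w_j\|_{L^2}^2\le\sum\|F_j\|_4^4\le\mathcal B^2$.

Let $\cZ_i=\exp\mathfrak z_i$, and let $E_j^if(\nu)$ be the mean of $f(\nu\,\delta_jy)$ over $y\in\cZ_i\cap B_R$.

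\emph{Step 1: distant scales.} We claim that if $j_i'-j_i=|j-j'|_\infty=s$, then
\begin{equation}\label{far}
|\ip{w_j-E_j^iw_j}{w_{j'}}|\lesssim R^C2^{-\theta s}\|F_j\|_4^2\|F_{j'}\|_4^2.
\end{equation}
By dilation we may assume $j=0$. We use the right regular representation on $L^2(\cN\times\Lambda)$, whose derivatives fall on the kernels. Hence $\|w_0\|_M\lesssim R^C\|F_0\|_4^2$, and $\|Xw_{j'}\|\lesssim R^C2^{-s}\|F_{j'}\|_4^2$ for $X\in\mathfrak n_i$. The identity $e^Y-1=Y\int_0^1e^{tY}dt$ shows that $w_0-E_0^iw_0=\sum Yf_Y$, where $Y$ runs through a basis of $\mathfrak z_i$ and $\|f_Y\|_M\lesssim R^C\|w_0\|_M$. Now \eqref{far} follows from Lemma \ref{mautner}.

Expand $\mathcal A^2=\sum\ip{w_j}{w_{j'}}$. Use the Cauchy--Schwarz inequality for $|j-j'|_\infty\le C\log R$, and \eqref{far} for the remaining pairs. Since the $w_j$ are nonnegative, we get
\begin{equation}\label{rosenthal}
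\mathcal A^2\lesssim(\log R)^{2r}\mathcal B^2+\mathcal A\sum_{i\in I}\Big\|\sum_jE_j^iw_j\Big\|_{L^2}.
\end{equation}

\emph{Step 2: the averaged terms.} Fix $i\in I$ and write $\cN=\cZ_i\rtimes\cN'$, where $\cN'$ is generated by the other simple root spaces. Lemma \ref{mixed} gives
\[
\int_{\cN'\times\Lambda}\Big(\sum_j\int_{\cZ_i}|V_jF_j(z\nu')|^2dz\Big)^2\lesssim C_{I\setminus\{i\}}^4\int_{\cN'}\Big(\sum_j\int_{\cZ_i}|F_j(z\nu')|^2dz\Big)^2
\]
for indices $j\in\Z^{I\setminus\{i\}}$. Repeated indices are allowed, by Hilbert space valued extension. The $i$-th dilation fixes $\cN'$ and acts on $L^2(\cZ_i)$ as a multiple of a unitary operator. So the same inequality holds for $j\in\Z^I$.

Fix $z_0\in\cZ_i$. By homogeneity, $\cN'(\cZ_i\cap B_R)B_R\subset\cN'(\cZ_i\cap B_{CR})$. Therefore the values of $V_jF_j$ on $z_0\cN'\delta_j(\cZ_i\cap B_R)$ depend only on the restriction of $F_j$ to $z_0\cN'\delta_j(\cZ_i\cap B_{CR})$. Apply the last inequality to these restrictions, each divided by the square root of the volume of $\delta_j(\cZ_i\cap B_R)$, and integrate over $z_0$. This gives
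\[
\Big\|\sum_jE_j^iw_j\Big\|_{L^2}\lesssim C_{I\setminus\{i\}}^2\Big\|\sum_j\widehat E_j^i|F_j|^2\Big\|_{L^2},
\]
where $\widehat E_j^i$ is defined with $CR$ in place of $R$.

In coordinates of the second kind along root vectors, $\sup_j\widehat E_j^i$ is dominated, uniformly in $R$, by a composition of one-dimensional Hardy--Littlewood maximal operators. By duality, the last norm is $\lesssim\mathcal B$. Together with \eqref{rosenthal}, this proves \eqref{rec}.
\end{proof}

\subsection{The isotypic component as a coorbit space}
Put $p_*=4$ if $D$ is a ball and $p_*=3$ otherwise, and let
\[
\mathcal I=\big(\max(4/3,p_\sigma),\,p_*\big).
\]
The sufficient conditions in Theorems \ref{A} and \ref{B} imply $p,p'\in\mathcal I$.

For $j\in\Z^r$ let $\mathbf a_j=(a,a)$, where the $i$-th simple root takes the value $2^{j_i}$ at $a\in A$. These elements form a discrete subgroup $\Gamma$ of $\cG$. Conjugation by $\mathbf a_j$ is one of the dilations of $\cN$ considered above, and it preserves Haar measure. We write $U_j$ for the corresponding dilate of $U$, so that $U_jF=\int F(\nu)\,\nu\mathbf a_j\varphi\,d\nu$.

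\begin{proposition}\label{synth}
For $p\in\mathcal I$ there is $\delta>0$ such that
\[
\Big\|e^{\delta|l|}\sum_jU_jF_j\Big\|_{L^p(G)}\lesssim\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_{L^p(\cN)}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: truncation.} Choose $\beta_1,\beta_2\in C_c^\infty(\cN)$ with $\int\beta_1=1$ and $\beta_2=1$ on a large ball. Define $\beta$ by
\[
\beta(\nu'^{-1}\nu)=\int\beta_1(y^{-1}\nu')\beta_2(y^{-1}\nu)\,dy.
\]
Then $\beta=1$ near the identity. Multiplying the kernel of an operator $V$ by $\beta$ produces the operator $F\mapsto\int\beta_2(y^{-1}\cdot)V(\beta_1(y^{-1}\cdot)F)\,dy$. By H\"older's inequality, its $L^p$ norm is at most $\|\beta_1\|_p\|\beta_2\|_{p'}$ times the norm of $V$ on functions supported in $\operatorname{supp}\beta_1$. The same holds for dilates of $\beta$, with the same constant.

Let $U^m$ be the operator with kernel $\varphi_l(\nu)\beta(\delta_{(-m,\dots,-m)}\nu)1_{|l|\le m}$. We use the measure $l^{2\rho}dl$ on $\Lambda=L/Z$, and claim that
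\begin{equation}\label{top}
[U^m]_{p_*}\lesssim_\epsilon2^{\epsilon m}\qquad\text{for every }\epsilon>0.
\end{equation}
In each application of Proposition \ref{dilates} below we take $R=2^{Cm}$. The smoothness hypothesis then follows from Lemma \ref{wavelet}(2).

On the ball, \eqref{top} follows from Corollary \ref{local} and Proposition \ref{dilates}. In general, consider $V=l^{\theta\rho}U^m$ with the measure $l^{-\theta\rho}dl$. By Propositions \ref{L3} and \ref{dilates}, $[V]_2\lesssim1$ and $[V]_4\lesssim m^C$. Hence $[V]_3\lesssim m^C$, and so $[U^m]_3\lesssim m^Ce^{C(\theta-1)m}$. Taking $\theta$ close to $1$ gives \eqref{top}.

\emph{Step 2: removing the loss.} Let $q\in\mathcal I$ with $q<2$. The kernel of $U^m-U^{m-1}$ vanishes unless $|l|>m-1$ or $|\nu|\gtrsim2^m$. By Lemma \ref{wavelet}(1), its $L^1(\cN)$ norm for fixed $l$ is $\lesssim2^{-\delta m}l^{-2\rho/q}e^{-\delta|l|}$.

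For fixed $l$, apply Proposition \ref{dilates}, with $\Lambda$ a point, to this convolution operator and to its adjoint. Interpolate between $L^4$ and $L^{4/3}$, and then integrate in $l$. This gives $[U^m-U^{m-1}]_q\lesssim2^{-\delta m}$. Interpolating with \eqref{top} and summing, we obtain
\begin{equation}\label{tail}
[U-U^m]_p\lesssim2^{-\delta m}\qquad(p\in\mathcal I,\ m\ge0).
\end{equation}

\emph{Step 3: summing over the scales.} Right translation by $\exp\sum t_iX_i$ defines an action of $\mathbb R^r$ on $\cN$. Let $1=\sum_{s\in\Z^r}\Delta_s$ be a smooth product Littlewood--Paley decomposition for this action, where $\Delta_s$ localizes the $i$-th frequency to size $2^{-s_i}$. Define the injective map $\iota:\Z^r\to\Z^r$ by $\Ad(\mathbf a_j)X_i=2^{\iota(j)_i}X_i$. Then $\sum U_jF_j=\sum_{m\ge0}\sum_sS_{m,s}F$, where
\[
S_{m,s}F=1_{m<|l|\le m+1}\sum_j\Delta_{s+\iota(j)}U_jF_j.
\]
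The Littlewood--Paley inequality on each orbit and \eqref{tail} give $\|S_{m,s}\|_{L^p(\ell^2)\to L^p}\lesssim2^{-\delta m}$ for all $p\in\mathcal I$.

We also have
\begin{equation}\label{cancel}
\|\Delta_s\varphi_l\|_{L^1(\cN)}\lesssim e^{C|l|}2^{-\delta|s|}.
\end{equation}
To see this, choose $i$ with $|s_i|$ maximal. Suppose first that $s_i<0$. Using Lemma \ref{wavelet}(2) for $|\nu|\le|t|^{-c}$, with $c$ small, and Lemma \ref{wavelet}(1) elsewhere, we get $\|\varphi_l(\cdot\exp tX_i)-\varphi_l\|_1\lesssim e^{C|l|}|t|^\delta$. This implies \eqref{cancel}. If $s_i\ge0$, use polynomial coordinates $\nu=\nu_0\exp tX_i$, in which $|t|\lesssim(1+|\nu|)^C$. By Lemma \ref{wavelet}(3), the norm is $\lesssim\int|\varphi_l|\min(1,2^{-s_i}|t|)\,d\nu$, and Lemma \ref{wavelet}(1) applies.

By almost orthogonality and \eqref{cancel}, $\|S_{m,s}\|_{L^2(\ell^2)\to L^2}\lesssim2^{Cm-\delta|s|}$. Take a geometric mean with the previous bound for $p=2$, and interpolate inside the open interval $\mathcal I$. The result is $\|S_{m,s}\|_{L^p(\ell^2)\to L^p}\lesssim2^{-\delta(m+|s|)}$, and the proposition follows by summation.
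\end{proof}

The quotient $\cG/\Gamma$ has an invariant measure. Define a solid function space $Y^p$ on $\cG$ by
\[
\|c\|_{Y^p}^p=\int_{\cG/\Gamma}\Big(\sum_j|c(\gamma\mathbf a_j)|^2\Big)^{p/2}d\dot\gamma.
\]
Its dual is $Y^{p'}$.

\begin{theorem}\label{coorbit}
If $p,p'\in\mathcal I$, then $W^*:Y^p\to L^p(G)$, $W:L^p(G)\to Y^p$ and $P:L^p(G)\to L^p(G)$ are bounded. Moreover, $W$ maps $\cE^p=PL^p(G)$ isomorphically onto the reproducing kernel space $\{c\in Y^p:c=WW^*c\}$.
\end{theorem}

\begin{proof}
Write $\gamma=\mathbf a\,(b,1)\,\nu\,\mathbf a_j$, where $b\in A$ and $\mathbf a$ lies in a bounded fundamental domain for $\Gamma$ in the diagonal of $A\times A$. The measure on $\cG/\Gamma$ is $d\mathbf a\,db\,d\nu$, and
\[
W^*c=\iint\mathbf a\,(b,1)\,f_{\mathbf a,b}\,db\,d\mathbf a,\qquad f_{\mathbf a,b}=\sum_jU_j\big[c(\mathbf a\,(b,1)\,\cdot\,\mathbf a_j)\big].
\]
The element $(b,1)$ translates the coordinate $l$ by $b$. So H\"older's inequality gives
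\[
\|W^*c\|_p^p\lesssim\iint\|e^{\delta|l|}f_{\mathbf a,b}\|_p^p\,db\,d\mathbf a,
\]
which is $\lesssim\|c\|_{Y^p}^p$ by Proposition \ref{synth}. The bound for $W$ follows by duality from the same estimate for $p'$. The other assertions follow from \eqref{repro}.
\end{proof}

\subsection{Atomic decompositions}
We discretize by the method of \cite{FG}. For a symmetric compact neighborhood $O$ of the identity, a family $(\gamma_i)$ in $\cG$ is $O$-dense if the sets $\gamma_iO$ cover $\cG$. It is relatively separated if these sets have bounded overlap. Put $\|(c_i)\|_{(p)}=\|\sum|c_i|1_{\gamma_iO}\|_{Y^p}$.

\begin{theorem}\label{atoms}
Let $p,p'\in\mathcal I$. If $O$ is small enough, the following holds for every $O$-dense, relatively separated family $(\gamma_i)$.
\begin{enumerate}
\item If $\|(c_i)\|_{(p)}<\infty$, then $\sum c_i\gamma_i\varphi$ converges unconditionally in $\cE^p$, with norm $\lesssim\|(c_i)\|_{(p)}$.
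\item There are linear functionals $c_i$ such that $u=\sum c_i(u)\gamma_i\varphi$ and $\|(c_i(u))\|_{(p)}\asymp\|u\|_p$ for all $u\in\cE^p$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $g\in NA$, the vector $\pi(g)\psi_+$ is a smooth nonvanishing multiple of $\psi_+h(\cdot,g0)^{-\sigma-\kappa}$, which is antiholomorphic in $g0$. The same holds for $\psi_-$ and $\bar NA$. By the mean value property, there is $\eta\in C_c(\cG)$ such that
\begin{equation}\label{mean}
\gamma\varphi=\int\eta(\gamma^{-1}y)\,y\varphi\,dy\qquad(\gamma\in\cG).
\end{equation}
Let $W_y$ be the wavelet transform with $y\varphi$ in place of $\varphi$. Because Lemma \ref{wavelet} is uniform, the bounds of Theorem \ref{coorbit} hold for $W_y$ and $W_y^*$, uniformly for $y$ in compact sets. In the integrals below, $y$ ranges over a fixed compact set.

Averaging $\gamma_i\varphi=\gamma(\gamma^{-1}\gamma_i)\varphi$ over $\gamma\in\gamma_iO$ and using \eqref{mean}, we get
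\[
\sum c_i\gamma_i\varphi=|O|^{-1}\int W_y^*\Big[\sum c_i1_{\gamma_iO}(\gamma)\,\eta(\gamma_i^{-1}\gamma y)\Big]dy.
\]
This proves (1), by dominated convergence in $Y^p$.

Choose a partition of $\cG$ into measurable sets $O_i\subset\gamma_iO$, and put $\lambda_i(u)=\int_{O_i}Wu$. By \eqref{mean}, $\sup_{\gamma O^2}|Wu|\lesssim\int|W_yu(\gamma)|\,dy$. Hence $\|(\lambda_i(u))\|_{(p)}\lesssim\|u\|_p$. For $u\in\cE^p$,
\[
u-\sum\lambda_i(u)\gamma_i\varphi=\int W_y^*\Big[Wu(\gamma)\sum_i1_{O_i}(\gamma)\big(\eta(y)-\eta(\gamma_i^{-1}\gamma y)\big)\Big]dy.
\]
Since $\eta$ is uniformly continuous, the right side has norm at most $\|u\|_p/2$ when $O$ is small. A Neumann series gives (2).
\end{proof}

\subsection{Sharpness}
Suppose that a unit vector $f$ spans a $K$-isotypic subspace of $\cH$, and let $u=u_{f\otimes\bar f}$. Composing $P$ with the left and right averages over $K$ against the character of $f$ gives the rank-one projection onto $u$. So if $P$ is bounded on $L^p$, then
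\begin{equation}\label{test}
\|u\|_p\|u\|_{p'}\le d_\pi^{-1}\|P\|_{p\to p}.
\end{equation}
The choice $f=1$ shows that $\min(p,p')>p_\sigma$ is necessary. By interpolation and duality, the next proposition completes the proof of Theorem \ref{A}.

\begin{proposition}
If $D=\nball$, then $P$ is unbounded on $L^4(G)$.
\end{proposition}

\begin{proof}
Let $f_0$ be the product of $u_{1\otimes\bar1}$ and a nonzero, nonnegative, smooth $K$-biinvariant cutoff. Then $Pf_0$ is a positive multiple of $u_{1\otimes\bar1}$ and vanishes nowhere. Take $y\notin\operatorname{supp}f_0$. Every $x\in\operatorname{supp}f_0$ differs from $y$ at some point of the sphere. A partition of unity therefore gives a test function $f$ and a point $\zeta$ of the sphere such that $Pf(y)\ne0$ and $x\zeta\ne y\zeta$ on $\operatorname{supp}f$. After two-sided translation by $K$ we have $\zeta=e$ and $ye=-e$. Then $f$ has compact support, modulo $Z$, in $\cN\cdot L=\{x:xe\ne-e\}$.

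Put $I(l)=\int_\cN|Pf(\nu\cdot l)|^2d\nu$. If $P$ were bounded on $L^4$, Lemma \ref{mixed} would give $\int I^2l^{2\rho}dl<\infty$. Here $l^{2\rho}=e^{2nt}$ for $l=ma_t$. By the Cauchy--Schwarz inequality, as $\epsilon\to0$,
\[
\int_{e^t\le\epsilon}|Pf|^2dx\lesssim\epsilon^n\Big(\int_{e^t\le\epsilon}I^2l^{2\rho}dl\Big)^{1/2}=o(\epsilon^n).
\]

On the other hand, the invariant Hermitian form on $\mathbb C^{n+1}$ pairs $x(e,1)$ with $(-e,1)$ to a number of modulus $2e^t$. So $e^t\asymp|1+\ip{xe}e|$ near $y$. The map $x\mapsto xe$ is a submersion onto the sphere, and the set $\{\zeta:|1+\ip\zeta e|\le\epsilon\}$ has surface measure $\asymp\epsilon^n$. Since $Pf$ is continuous and nonzero at $y$, the left side is $\gtrsim\epsilon^n$. This is a contradiction.
\end{proof}

The last proposition completes the proof of Theorem \ref{B}.

\begin{proposition}
Let $D$ be the Lie ball in $\mathbb C^n$, with $n\ge4$ even. If $P$ is bounded on $L^p(G)$, then $p\le3+2/(n-1)$.
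\end{proposition}

\begin{proof}
Let $\det$ be the quadratic Jordan determinant. We apply \eqref{test} to the coefficient $u_k$ of the normalized vector $\det^k$. Let $w=x0=s_1e_1+s_2e_2$. Up to a phase, $\det(x^{-1}z)=\det(z-w)/h(z,w)$. On the Shilov boundary $S$ we have $|\det z|=1$ and $\det(z-w)=\det(z)\overline{h(z,w)}$. Computing the $\det^k$-component of $\pi(x)\det^k$ in $L^2(S)$ gives
\[
|u_k(x)|=h(w,w)^{\sigma/2}|H_k(w)|,\qquad H_k(w)=\int_Sh(z,w)^{-\sigma-k}\,\overline{h(z,w)}^{\,k}dz.
\]
The function $|u_k|$ is $K$-biinvariant. With $y_i=1-s_i^2$, we have $h(w,w)=y_1y_2$, and the radial Haar measure is $(y_1y_2)^{-n}|y_1-y_2|^{n-2}dy$.

\emph{The $L^{p'}$ norm.} The Faraut--Kor\'anyi expansion \cite{FK} and the reflection formula for terminating hypergeometric functions of matrix argument \cite[\S13.1]{For} give
\[
H_k={}_2F_1(-k,\sigma+k;\tfrac n2;1-y)=\frac{(\sigma)_k(\sigma-\frac n2+1)_k}{(\frac n2)_k\,k!}\ {}_2F_1(-k,\sigma+k;\sigma;y).
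\]
The constant, which can be checked on the top coefficients, is $\asymp k^{2\sigma-n}$. At $y=y'/k^2$ the last series converges, locally uniformly in $y'$, to ${}_0F_1(\sigma;-y')$, which equals $1$ at $y'=0$. So for a small $c>0$ we have $|u_k|\asymp k^{-n}$ on the set $c\le k^2y_i\le2c$. This set has measure $\asymp k^{2n}$, and thus
\[
\|u_k\|_{p'}\gtrsim k^{n-2n/p}.
\]

\emph{The $L^p$ norm.} Let $w=se$ with $1/4\le s\le1/2$. In terms of the eigenvalues $e^{i\theta_1},e^{i\theta_2}$ of $z\in S$,
\[
H_k(se)=c\iint e^{ik(\vartheta(\theta_1)+\vartheta(\theta_2))}\frac{|e^{i\theta_1}-e^{i\theta_2}|^{n-2}}{(1-se^{i\theta_1})^\sigma(1-se^{i\theta_2})^\sigma}\,d\theta_1d\theta_2,\qquad\vartheta(\theta)=-2\arg(1-se^{i\theta}).
\]
The amplitude is smooth because $n$ is even. The odd function $\vartheta$ has exactly two critical points $\pm\theta_0$, where $\cos\theta_0=s$, and both are nondegenerate. At $\pm(\theta_0,\theta_0)$ the amplitude vanishes. At $\pm(\theta_0,-\theta_0)$ the phase and the signature are zero and the amplitude is positive. By stationary phase, $|H_k(se)|\asymp1/k$ for large $k$, uniformly in $s$.

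Replacing $se$ by $se+(\tau/k)(e_1-e_2)$ multiplies the integrand on $S$ by a factor that is $1+O(|\tau|)$ in every $C^M$ norm, uniformly in $k$. So the lower bound persists for small $|\tau|$, that is, on a set of measure $\asymp k^{1-n}$. Hence
\[
\|u_k\|_p\gtrsim k^{-1-(n-1)/p}.
\]
Now \eqref{test} forces $n-1-(3n-1)/p\le0$.
\end{proof}

\subsection{Further remarks}
Local smoothing enters only through Theorem \ref{L4}, so Theorem \ref{B} does not depend on it. In rank at least two and for $\sigma>4\kappa/3$, we have not determined the critical exponent of an individual group, and we have not decided whether $P_\sigma$ is always bounded on $L^3$. Vector-valued and non-holomorphic discrete series are also left open, since Lemmas \ref{unique} and \ref{slicing} use the scalar reproducing kernel.

\end{document}
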